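# Exact trajectory correlation functions in rectangular cells with Lambert and partially specular walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation and frequency shifts of confined spins are set by the spectra of trajectory correlation functions. For a 2D rectangle with Lambert scattering walls, Rao and Golub (arXiv:2401.13797) modeled the position spectrum with three parameters fitted to simulation. We derive the spectrum with no fitted parameters, for 2D and 3D rectangular cells of any aspect ratio, any gas collision rate, and any nonzero probability of diffuse reflection. It is the limit of an explicit finite matrix formula, and every truncation has a computable error bound. For each cell, we prove that the relative error tends to zero uniformly over all frequencies and collision rates. We also obtain the high frequency tail, the leading wall correction in the diffusive regime and, for long ballistic cells, the zero frequency value and the shape of the second peak.

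## Introduction

A spin moving through an inhomogeneous field experiences a fluctuating perturbation, whose spectrum at the Larmor frequency determines the relaxation rate [1,2]. The same correlation functions give the "false EDM" shift in electric dipole moment searches [3,4]. Some low and high frequency limits are universal [5], but in general the answer depends on the cell, the walls and the gas collisions.

Barabanov et al. [6] treated circular cells with specular walls. Clayton [7] treated rectangular cells in the diffusive limit. Swank et al. [8] used the method of images to cover all collision rates in rectangular cells with specular walls. Golub et al. [9] considered Lambert walls without gas collisions. Their solution is exact for the circle, where successive chords are independent, and approximate for other shapes. Simulations by Yan and Plaster [10] showed that with Lambert walls the third dimension cannot be ignored.

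The closest work is that of Rao and Golub [11], who averaged the specular solution over Gaussian distributions of image cell sizes and speeds. After fitting three parameters they found good agreement with 2D simulations for aspect ratios from 1 to 6. Their model has no error estimate. They left open the shape of the smaller of the two ballistic peaks, and the treatment of other wall conditions.

Here we keep the images in place and use them only between collisions that erase the particle's direction. The main results are:

- the formula for the spectrum, Eqs. (5)–(7);
- its error bound, Eq. (12);
- its uniform accuracy from the ballistic to the diffusive regime, Eq. (23).

The starting point is classical. Integral equations for collision densities go back to Clausing [12] and Peierls [13]. Their variational treatment is standard in rarefied gas dynamics [14], and reversibility of the Lambert walk is well known [15]. What we add is the explicit solution for the spectrum and control of its error at real frequencies, where there is no damping to make the multiple scattering series converge. No simulations are used.

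## The Trajectory Correlation Function for Diffusely Scattering Walls

The cell is $|x_j|\le L_j/2$ in $d=2$ or $3$ dimensions, with volume $V$ and diagonal $R_m$. We write $x=x_1$ and $y=x_2$. The particle has unit speed and direction $\vec e$. Gas collisions occur at rate $\lambda\ge0$ and make $\vec e$ isotropic. A wall reflection follows Lambert's law with probability $\alpha\in(0,1]$ and is otherwise specular. Ref. [11] is the case $d=2$, $\alpha=1$.

For a bounded real field $f$, define in equilibrium
$$\Phi(s)=\int_0^\infty e^{-st}\langle f(0)f(t)\rangle\,dt,\qquad S(\omega)=2\,\mathrm{Re}\,\Phi(i\omega).$$
We take $\omega\ge0$ and set $z=s+\lambda$. Fields of different parity are uncorrelated, so let $f$ have parity $p_j=\pm1$ in $x_j$. We assume $p_1=-1$, as for $f=x$, which gives $S_{xx}$. At $\omega\ne0$ the formula and its error bound do not need this assumption.

Call a gas collision or a diffuse reflection an *event*, and the path between successive events a *flight*. The rate of events at $X$ is
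$$d\mu=\frac{\lambda\,d^dX+\alpha\nu_d\,dS}{V},\qquad \nu_2=\frac1\pi,\quad\nu_3=\frac14 .$$
In the lattice of images, a flight is a straight segment from $X$ to $Y$ of length $\ell$ which crosses $n$ image walls. Such flights occur at the rate
$$dM=\frac{e^{-\lambda\ell}(1-\alpha)^n}{V\Omega_d\,\ell^{d-1}}\,d\sigma(X)\,d\sigma(Y).\tag{1}$$
Here $\Omega_2=2\pi$ and $\Omega_3=4\pi$, while $d\sigma=\lambda\,d^dX$ in the gas and $d\sigma=\alpha|\vec e\cdot\hat n|\,dS$ on a wall. Functions are extended to the images by reflection. Eq. (1) is unchanged when a flight is reversed.

Let $E_X$ denote the average over flights starting at $X$, and put
$$F=\int_0^\ell e^{-st}f\,dt,\qquad b(X)=E_XF,\qquad K\eta(X)=E_X[e^{-s\ell}\eta(Y)].$$
We write $(\eta,\zeta)=\int\eta\zeta\,d\mu$, without conjugation, and $\|\eta\|^2=(\eta,\bar\eta)$. By reversal, the form $Q(\eta,\zeta)=(\eta,(1-K)\zeta)$ is symmetric. Correlations within one flight are given by
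$$G(u,v)=\int dM\int_{0<t<t'<\ell}e^{-s(t'-t)}u(t)v(t')\,dt\,dt'=\int_0^\infty e^{-zt}\langle u(0)(1-\alpha)^{n(t)}v(t)\rangle\,dt,$$
where the last average is over collisionless specular paths.

Let $\varphi(X)$ be the mean of $\int_0^\infty e^{-st}f\,dt$ following an event at $X$. Separating the first flight gives $\varphi=b+K\varphi$, and $\|K\|<1$ for $\mathrm{Re}\,s>0$. Pairs of times in different flights contribute $\int dM\,\varphi(Y)\int_0^\ell e^{-s(\ell-t)}f\,dt$ to $\Phi$. Reversing the flight turns this into $(b,\varphi)$, so
$$\Phi=G(f,f)+(b,(1-K)^{-1}b).\tag{2}$$

For a trial function $\chi$, define
$$J(\chi)=G(f,f)+2(b,\chi)-Q(\chi,\chi),\qquad r=b-(1-K)\chi.\tag{3}$$
Symmetry of $Q$ gives
$$\Phi-J(\chi)=Q(\varphi-\chi,\varphi-\chi)=(r,\varphi-\chi).\tag{4}$$

### Evaluation by weighted images

We use two kinds of basis function.

- A *gas function* is a product of Legendre polynomials $P_{m_j}(2x_j/L_j)$ in the gas, and is zero on the walls.
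- A *wall function* is nonzero only on one pair of walls $x_i=\pm L_i/2$. Its $i$th factor, the *wall factor*, is $1$ on the upper wall and $p_i$ on the lower. Its other factors are Legendre polynomials.

All degrees satisfy $m_j\le N$ and $(-1)^{m_j}=p_j$. Gas functions are omitted when $\lambda=0$. Making $J$ stationary in this basis gives
$$\boxed{\ \Phi_N=G(f,f)+\mathbf b^{T}(\mathbf I-\mathbf K)^{-1}\mathbf b,\qquad S_N(\omega)=2\,\mathrm{Re}\,\Phi_N(i\omega).\ }\tag{5}$$
The Gram matrix $\mathbf I$ is diagonal. Its entries are $\lambda\prod_j(2m_j+1)^{-1}$ for gas functions and $(2\alpha\nu_d/L_i)\prod_{j\ne i}(2m_j+1)^{-1}$ for wall functions.

At fixed displacement $\vec\xi=Y-X$, the weight $(1-\alpha)^n$ factorizes over the coordinates. All orthants of $\vec\xi$ contribute equally, so Eq. (1) gives
$$\mathbf K_{AB}=\frac{2^d}{\Omega_d}\int_{\xi_j>0}\frac{e^{-z\ell}}{\ell^{d-1}}\,\theta_A\theta_B\prod_{j}g_j(\xi_j)\,d^d\xi,\qquad\ell=|\vec\xi|.\tag{6}$$
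Here $\theta=\lambda$ for a gas function and $\theta=\alpha\xi_i/\ell$ for a wall function.

The function $g_j$ is the weighted overlap of the $j$th factors $u,v$ of the two basis functions. Dropping the index $j$, for $0<\xi\le L$ it is
$$Lg(\xi)=\begin{cases}\displaystyle\int_{-L/2}^{L/2-\xi}\!u(x)v(x+\xi)\,dx+p(1-\alpha)\int_{L/2-\xi}^{L/2}\!u(x)v(x+\xi-L)\,dx&\text{(two polynomials)}\\[2mm] u(L/2-\xi)&\text{(polynomial }u\text{ and wall factor)}\\[1mm] p\,\delta(\xi-L)&\text{(two wall factors).}\end{cases}\tag{7}$$
Each further image adds one reflection, so $g(\xi+L)=p(1-\alpha)g(\xi)$.

When $f$ is a product, such as $f=x$, we obtain $\mathbf b_A$ and $G(f,f)$ from Eq. (6) by replacing one or both basis functions with $f$, for which $\theta=1$. For polynomial fields the radial integral is elementary in each image cell. In 2D only one angular integral remains.

## Error Bounds

From now on $s=i\omega$. Put
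$$\Lambda=1+\lambda R_m,\qquad\epsilon=\min(1,\omega/\Lambda),\qquad\mathcal E(\eta)=\tfrac12\int|\eta(X)-\eta(Y)|^2dM .$$
Unless stated otherwise, the positive constants $c,C$ depend only on the cell, $\alpha$ and $f$.

### Flight times

Uniformly in $X$, $\lambda$ and $\omega$,
$$E_X\ell^k\le C\Lambda^{-k}\ \ (k=1,2,3),\qquad E_X\ell\ge c/\Lambda,\qquad E_X\sin^2\omega\ell\ge c\epsilon^2.\tag{8}$$
The upper bound holds because $\ell$ is bounded both by an exponential time of rate $\lambda$ and by $R_m$ times a geometric variable.

For the lower bounds, it suffices that the density of $\Lambda\ell$ exceed $c$ on some interval of length $c$. Consider the orthant of directions pointing toward the far corner of the cell. It has probability at least $2^{-d}$, and its rays travel at least $L_{\min}/2$ before meeting a wall.

- If $\lambda R_m\ge1$, the density of $\ell$ is therefore at least $2^{-d}\lambda e^{-\lambda\ell}$ on $(0,L_{\min}/2)$.
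- If $\lambda R_m<1$, keep the directions with $\delta\le|e_j|\le2\delta$ for $j\neq1$, with $\delta$ small and fixed. These flights end on the far $x$ wall with probability at least $\alpha/e$. Their length is $h/|e_1|$, where $h\in[L_1/2,L_1]$ is the distance to that wall.

Both cases give the required interval.

### A computable bound

Reversal gives
$$Q(\eta,\bar\eta)=\|\eta\|^2-\int e^{-i\omega\ell}\,\mathrm{Re}[\eta(X)\bar\eta(Y)]\,dM.\tag{9}$$
Using $2|\eta(X)\eta(Y)|\le|\eta(X)|^2+|\eta(Y)|^2$, we find
$$\mathrm{Re}\,Q(\eta,\bar\eta)\ge\int\Gamma_1|\eta|^2d\mu,\qquad\Gamma_1(X)=E_X(1-|\cos\omega\ell|)\ge c\epsilon^2.\tag{10}$$

Near $\omega=0$ we use instead that $\eta$ is odd in $x$. Let $\mathcal E_1$ be $\mathcal E$ at $\alpha=1$, and let $\mathcal E_0$ be $\mathcal E$ at $\alpha=1$, $\lambda=0$. Put $\|\eta\|_w^2=(\nu_d/V)\oint|\eta|^2dS$.

In $\mathcal E_0$, keep only the flights between opposite walls. Their density is at least $L_j^2/(V\Omega_dR_m^{d+1})$. The means of $\eta$ on opposite walls are zero or opposite, so the integrated cross term in $|\eta(X)-\eta(Y)|^2$ is nonnegative. Hence
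$$\mathcal E_0(\eta)\ge\gamma\|\eta\|_w^2,\qquad\gamma=\frac{L_{\min}V}{\pi R_m^{d+1}}<\frac14 .$$

The flights of $\mathcal E_1$ are obtained by cutting the chords of $\mathcal E_0$ at Poisson points of rate $\lambda$. On a chord with $m$ cuts, let $\eta_0,\dots,\eta_{m+1}$ be the successive values of $\eta$, and let $\Sigma=\sum_i|\eta_{i+1}-\eta_i|^2$. By the Schwarz inequality,
$$\frac{|\eta_{m+1}-\eta_0|^2}{m+1}\le\Sigma,\qquad\sum_{i=1}^m\frac{|\eta_i-\eta_0|^2}{m(m+1)}\le\frac\Sigma2 .$$
The mean of $m$ is at most $\Lambda-1$, and given one cut the others are still Poisson. Averaging over the cuts and using Jensen's inequality gives
$$|\eta_{m+1}-\eta_0|^2\le\Lambda\overline\Sigma,\qquad\lambda\int|\eta(t)-\eta_0|^2dt\le\Lambda^2\overline\Sigma .$$
The integral of $\overline\Sigma$ over chords is $2\mathcal E_1$. Therefore
$$\|\eta\|_w^2\le\frac\Lambda\gamma\mathcal E_1,\qquad\|\eta\|^2\le4\Lambda^2\mathcal E_1+2\Lambda\|\eta\|_w^2\le\frac{3\Lambda^2}\gamma\mathcal E_1.\tag{11}$$

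Eq. (9) also gives $\mathrm{Re}\,Q\ge\frac12\int\cos^2(\omega\ell/2)|\eta(X)-\eta(Y)|^2dM$. Flights with $n=0$ have $\ell\le R_m$ and at least $\alpha^2$ times their weight at $\alpha=1$. For $\omega R_m<\pi$, we may thus replace $\Gamma_1$ in the first inequality of Eq. (10) by
$$\Gamma_0=\frac{\alpha^2\gamma}{3\Lambda^2}\cos^2\frac{\omega R_m}2 .$$

It follows that $1-K$ and $\mathbf I-\mathbf K$ are invertible at every real frequency. Since $K$ is norm continuous in $s$, Eq. (2) extends continuously to $s=i\omega$, and $S$ is the spectral density.

For $\eta=\varphi-\chi$ we have $\int\Gamma|\eta|^2d\mu\le|(r,\bar\eta)|$. The Schwarz inequality and Eq. (4) now give
$$\boxed{\ |\Phi(i\omega)-J(\chi)|\le\int\frac{|r|^2}{\Gamma}\,d\mu\ }\tag{12}$$
with $\Gamma=\Gamma_1$ for any $\omega\neq0$, or $\Gamma=\Gamma_0$ for $\omega R_m<\pi$. This bound contains no unknown constants. It applies in particular to Eq. (5), and it covers the imaginary part needed for frequency shifts. At $\omega=0$, Eq. (4) also shows that $S_N(0)\le S(0)$.

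### Convergence

Define $\|\eta\|_*^2=\mathcal E(\eta)+\epsilon\|\eta\|^2$. For all $\omega$ and $\lambda$,
$$|Q(\eta,\zeta)|\le C\|\eta\|_*\|\zeta\|_*,\qquad|Q(\eta,\bar\eta)|\ge c\|\eta\|_*^2.\tag{13}$$
The first inequality follows from $E_X|1-e^{-s\ell}|\le C\epsilon$.

For the second, Eqs. (8)–(10) give $|\mathrm{Re}\,Q-\mathcal E|\le C\epsilon^2\|\eta\|^2\le C\,\mathrm{Re}\,Q$, so $\mathcal E\le C|Q|$. For small $\epsilon$, the term $\epsilon\|\eta\|^2$ is controlled by
$$\mathrm{Im}\,Q\ge(c\epsilon-C\epsilon^3)\|\eta\|^2-\mathcal E,$$
which follows from Eq. (9). For the remaining $\epsilon$ it is controlled by Eq. (10).

Let $\varphi_N$ be the stationary point in Eq. (5), and let $\chi$ lie in the span $\mathcal P_N$ of the basis. Then $Q(\varphi_N-\chi,\zeta)=Q(\varphi-\chi,\zeta)$ for $\zeta\in\mathcal P_N$, so Eq. (13) gives $\|\varphi_N-\chi\|_*\le C\|\varphi-\chi\|_*$. With Eq. (4),
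$$|\Phi-\Phi_N|\le C\min_{\chi\in\mathcal P_N}\|\varphi-\chi\|_*^2.\tag{14}$$
For any odd trial function, Eqs. (11) and (13) give
$$c\,|\Phi-J(\chi)|\le\|\varphi-\chi\|_*^2\le\frac{C\|r\|^2}{\epsilon+\Lambda^{-2}}.\tag{15}$$

Now restrict $(\omega,\lambda)$ to a bounded set, on which the constants may depend. We first show that $\varphi$ is bounded. The part of $K$ with $\ell<L_{\min}/2$ has norm at most $1-c$ on both $L^2$ and $L^\infty$, by the orthant argument. The rest has a bounded kernel with respect to $\mu$, and so maps $L^2$ into $L^\infty$. Solving $\varphi=b+K\varphi$ by a Neumann series in the first part gives $|\varphi|\le C$.

Next split $b+K\varphi$ with a smooth cutoff between $\ell=\rho/2$ and $\ell=\rho$. Let $\delta$ be the distance from $X$ to the nearest wall not containing $X$.

- The short part is $O(\rho)$ for $\delta>\rho$ and is bounded elsewhere. Its squared norm is $O(\rho)$.
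- In the long part, the kernel has $X$-gradient $O(\ell^{-d})$ at short range, and distant images are geometrically suppressed. The gradient of this part is at most $C|\ln\rho|+C/\max(\rho,\delta)$. Its squared $H^1$ norm, in the gas and on each wall, is $O(1/\rho)$.

Legendre truncation on a box has $L^2$ error at most $C/N$ times the $H^1$ norm [16]. Taking $\rho=1/N$ in Eq. (14) gives
$$|\Phi-\Phi_N|\le C/N\quad\text{on bounded sets of }(\omega,\lambda).\tag{16}$$

## Frequency and Gas Collision Rate Dependence

We now take $f=x$ and treat unbounded $\omega$ and $\lambda$. Suppose one smooth function $\chi(x)$ is used both in the gas and on the walls. Put $h=x-s\chi$ and $\dot\chi=e_1\chi'$. Integrating the total derivatives along each flight turns Eq. (3) into
$$r=E_X\int_0^\ell e^{-st}(h+\dot\chi)\,dt,\qquad J=2\langle x\chi\rangle-s\langle\chi^2\rangle+G(h-\dot\chi,h+\dot\chi).\tag{17}$$

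The walls will enter through two constants,
$$W_\parallel=\alpha\beta\sum_{j\ne1}\frac1{L_j},\qquad W=W_\parallel+\frac{2(2-\alpha)\beta+\alpha\beta'}{L_1}.$$
Here $(\beta,\beta')=(\frac2{3\pi},\frac\pi8)$ in 2D and $(\frac18,\frac29)$ in 3D. Note that $\beta=\langle e_1^2|e_2|\rangle=\langle|e_1|^3\rangle/2$.

### High frequency

Let $w(X)=E_Xe_1(0)$. This vanishes except on the walls $x=\pm L_1/2$, where it is $\mp\pi/4$ in 2D and $\mp2/3$ in 3D. Thus $\|w\|^2=\alpha\beta'/L_1$. We choose
$$\chi=\frac xs+\frac w{sz}\in\mathcal P_1 .$$
Its residual is $r=(U_0+U_1)/(sz)$, where
$$U_0=zE_X\int_0^\ell e^{-st}e_1\,dt-w,\qquad U_1=Kw.$$

Let $T_k$ be the successive wall hitting times of the specular path. Each $U_i$ has the form $\sum_k(1-\alpha)^{k-1}E_X[a_ke^{-zT_k}]$, with bounded $a_k$ independent of $z$. Hence $|U_i|\le Ce^{-\lambda\delta_X}$, where $\delta_X$ is the distance to the boundary, and so $\|U_i\|\le C$.

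Each $T_k$ has a density. By the Riemann–Lebesgue lemma and dominated convergence, $\|U_i\|\to0$ as $\omega\to\infty$, uniformly for bounded $\lambda$. Together these facts give $\|U_i\|^2/\min(\Lambda,\omega)\to0$ uniformly over all $\lambda\geq0$. By Eq. (15),
$$\|\varphi-\chi\|_*^2=o(\Lambda/|sz|^2).\tag{18}$$

To evaluate $J$, write $G(e_1,e_1)=\int_0^\infty e^{-zt}\psi\,dt$ with $\psi(t)=\langle e_1^2\prod_jg_j(|e_j|t)\rangle$. These $g_j$ are continuous, piecewise linear and geometrically decaying. Initially $g_1=1-(2-\alpha)\xi/L_1$, and $g_j=1-\alpha\xi/L_j$ for $j\ne1$. So $\psi(0)=1/d$ and $\psi'(0)=\|w\|^2-W$.

The angular average smooths the kinks, making $\psi''$ integrable. Two integrations by parts give
$$J=\frac{\langle x^2\rangle}s-\frac{G(e_1,e_1)}{s^2}+\frac{\|w\|^2+(w,2U_0+U_1)}{(sz)^2}=\frac{\langle x^2\rangle}s-\frac1{dzs^2}+\frac{W+o(\Lambda)}{(sz)^2}.$$
Taking the real part and using $\lambda^2/|z|^2\le\lambda/(2\omega)$, we obtain
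$$S_{xx}(\omega)=\frac{2(\lambda/d+W)}{\omega^2(\omega^2+\lambda^2)}\,[1+o(1)],\qquad\omega\to\infty,\tag{19}$$
uniformly in $\lambda\ge0$. The crossover from $\omega^{-2}$ to $\omega^{-4}$ is known for specular walls [5,8]. Eq. (19) includes the effect of diffuse reflection.

### Diffusive regime

Let $\omega\le\omega_0$ and $\lambda\to\infty$, with constants allowed to depend on $\omega_0$. Put $\kappa^2=1+\omega\lambda$ and $k^2=dsz$. We choose
$$\chi=\frac1s\left[x-\frac{\sinh kx}{k\cosh(kL_1/2)}\right],$$
taking the limit at $s=0$. Then $h=-\chi''/(dz)$ and $\chi'(\pm L_1/2)=0$. Since $\mathrm{Re}\,k\ge c|k|$,
$$|\chi'|\le C\lambda/\kappa^2,\qquad|\chi''|\le H\equiv C\lambda/\kappa,\qquad|\chi'''|\le C\lambda .$$

Let $n_1$ count the reflections from the $x$ walls. Because $\chi'$ vanishes there,
$$(1-\alpha)^{n_1(t)}\dot\chi(t)=e_1(0)\chi'(x(0))+O(Ht).$$
The weight from the other walls is even in $e_1$, so the first term averages to zero. The averaged integrand of $r$ in Eq. (17) is therefore at most $CH(t+1/\lambda)e^{-\lambda t}$.

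For $t<\delta_X$, Taylor expansion gives this integrand more precisely as $e^{-zt}[\chi''(t-1/z)/d+O(t+\lambda t^2)]$. Its leading term integrates to zero over $(0,\infty)$. With Eq. (15), this gives
$$|r|\le C\left[\frac{e^{-\lambda\delta_X/2}}{\lambda\kappa}+\frac1{\lambda^2}\right],\qquad\|\varphi-\chi\|_*^2\le\frac C{\kappa^4}.\tag{20}$$

The same estimates give $G(h,h)=O(H^2/\lambda^3)$ and $G(h,\dot\chi)=-G(\dot\chi,h)=O(H^2/\lambda^3)$.

The derivative of the mirror extension of $\chi$ has Lipschitz constant $H$. Its overlap at lag $\xi$ is therefore $\langle\chi'^2\rangle+O(H^2\xi^2)$, and the weight $(1-\alpha)^{n_1}$ changes only the remainder. The other walls contribute $\langle e_1^2\prod_{j\ne1}g_j\rangle=1/d-W_\parallel t+O(t^2)$ to $G(\dot\chi,\dot\chi)$. Using $\langle h\chi\rangle=\langle\chi'^2\rangle/(dz)$ in Eq. (17), we find
$$J=\langle x\chi\rangle+\frac{W_\parallel}{z^2}\langle\chi'^2\rangle+O\!\left(\frac1{\lambda\kappa^2}\right).\tag{21}$$

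The first term is the diffusion result
$$\Phi_D=\sum_{n=1,3,\dots}\frac{8L_1^2}{\pi^4n^4}\,\frac1{s+D(n\pi/L_1)^2}$$
at $D=1/(dz)$. Every term has positive real part, and that of the first is at least $c\lambda/\kappa^4$. The remaining contributions to $\Phi$ are $O(\kappa^{-4})$. Hence $S_{xx}\ge c\lambda/\kappa^4$ for large $\lambda$.

For bounded $\kappa$ we can sharpen this. Let $\eta=\varphi-\chi$. Then $\mathcal E(\eta)=O(1)$, and Eq. (11) gives $\|\eta\|=O(\lambda)$ and $\|\eta\|_w^2=O(\lambda)$.

A flight from the layer $\delta_X\le T/\lambda$ ends on a wall with probability at least $c_T>0$. The squared norm of $\eta$ in this layer is thus at most $C_T(\mathcal E+\|\eta\|_w^2)\le C_T\lambda$. Splitting the integral at the edge of the layer, Eq. (20) gives
$$|(r,\eta)|\le C_T\lambda^{-1/2}+Ce^{-T/2}.$$
Since $T$ is arbitrary, $\Phi-J\to0$. Finally $\partial\Phi_D/\partial D=-\langle\chi'^2\rangle$, so for bounded $\omega\lambda$,
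$$S_{xx}=2\,\mathrm{Re}\,\Phi_D\,[1+o(1/\lambda)],\qquad D=\frac1{d\lambda}-\frac{W_\parallel}{\lambda^2}.\tag{22}$$
This reduction of $D$ is the size effect found by Fuchs for films [17]. Eq. (22) shows that it is the entire first order correction in a closed cell.

### Uniform accuracy

We need one more fact, that $S_{xx}$ never vanishes. Expanding the square, and using reversal and $\varphi=b+K\varphi$, gives
$$S_{xx}=\int|F+e^{-s\ell}\varphi(Y)-\varphi(X)|^2dM .$$
Suppose this is zero with $\omega\ne0$, and put $v=\varphi-x/s$. Almost every straight flight between walls then obeys
$$e^{-s\ell}v(Y)-v(X)+e_1(1-e^{-s\ell})/s^2=0 .$$
Adding the equation for the reversed flight gives $v(Y)=-v(X)$. Three different walls force $v=0$ on the walls, and then $e_1=0$, a contradiction. At $\omega=0$ the same addition gives $F=0$, which is also false.

We can now prove that for every cell and every $\alpha\in(0,1]$,
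$$\boxed{\ \lim_{N\to\infty}\ \sup_{\omega\ge0,\ \lambda\ge0}\ \frac{|\Phi_N(i\omega)-\Phi(i\omega)|}{S_{xx}(\omega)}=0.\ }\tag{23}$$
Fix a tolerance and consider three regions.

1. By Eqs. (14), (18) and (19), there is an $\omega_0$ such that every $N\ge1$ meets the tolerance for $\omega\ge\omega_0$.

2. Let $\omega\le\omega_0$ and $\lambda\ge\lambda_0$. The diffusive trial function has $\|\varphi-\chi\|_*^2\le CS_{xx}/\lambda$, which is small for large $\lambda_0$. It remains to approximate $\chi$ by a polynomial. For any smooth $u(x)$, the Schwarz inequality along flights gives
$$\|u\|_*^2\le\langle|u'|^2\rangle/\lambda+C\omega\left(\langle|u|^2\rangle+\max|u|^2/\lambda\right).$$
For $\kappa\ge\kappa_0$ this gives $\|\chi-x/s\|_*^2\le C\lambda/\kappa^5\le CS_{xx}/\kappa_0$, which is small for large $\kappa_0$. For $\kappa\le\kappa_0$, the functions $\chi/\lambda$ have three uniformly bounded derivatives. Odd polynomials approximate them uniformly in $C^1$, so a single large $N$ suffices.

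3. The remaining region is compact. Each $S_N$ is continuous there, including at $\lambda=0$, as one sees by scaling the gas functions by $\lambda^{-1/2}$. By Eq. (16), $S_{xx}$ is continuous and so has a positive minimum. Eq. (16) then bounds the relative error.

This proves Eq. (23). Relabeling the axes gives the same result for $S_{yy}$, and hence for the full position spectrum $S_{rr}$.

## Aspect Ratio Dependence in the Ballistic Limit

As in [11], take $d=2$, $\alpha=1$, $L_x=2$ and $L_y=2a$. We set $\lambda=0$, so that $d\mu=dS/(4\pi a)$. Constants in this section are independent of $a$.

In an infinite strip, a flight from a long wall has displacement $\Delta$ along $y$ with density $2(4+\Delta^2)^{-3/2}$, and mean length $\pi$. In the cell, a flight starting at distance $u$ from the nearer end hits an end wall with probability $O((1+u)^{-2})$.

### Shape of the $S_{xx}$ peak

Fix $\omega>0$ and introduce the Bickley functions of imaginary argument,
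$$k_n=\mathrm{Ki}_n(2i\omega)=\int_0^{\pi/2}\cos^{n-1}\!\vartheta\;e^{-2i\omega/\cos\vartheta}\,d\vartheta .$$
In the strip, $K$ multiplies the function $\mathrm{sgn}\,x$ by $-k_2$, and the event rate is $1/\pi$. By Eq. (17), the trial function $x/s$ has residual $-\mathrm{sgn}(x)(\pi/4-k_3)/s^2$. The exact strip solution is therefore
$$\chi=\frac xs-\frac{\mathrm{sgn}(x)}{s^2}\,\frac{\pi/4-k_3}{1+k_2}.$$
Direct integration also gives $G(e_1,e_1)=1/(2s)-(2/3-k_4)/(\pi s^2)$.

Use this $\chi$ in the finite cell. Both $\chi$ and $F$ are bounded at fixed $\omega$, and only flights touching an end wall differ from those of the strip. These have total rate $O(1/a)$. Hence $\|r\|^2=O(1/a)$. Since $2\,\mathrm{Re}\,G(f,f)=\int|F|^2dM$, the value of $\mathrm{Re}\,J$ also differs from its strip value by $O(1/a)$.

Flights to the farther long wall with $|\Delta|\le1$ give $\Gamma_1\ge c(\omega)$. Eq. (12) now yields
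$$S_{xx}(\omega)=\frac2{\pi\omega^4}\,\mathrm{Re}\left[\frac23-k_4+\frac{(\pi/4-k_3)^2}{1+k_2}\right]+O(1/a).\tag{24}$$
The denominator sums the repeated crossings of the narrow dimension and produces the resonance.

In the strip $|F|=2|j_1(\omega/\cos\vartheta)|/\cos\vartheta$, where $j_1$ is the spherical Bessel function. As $\omega\to0$ we have $b\to0$, so by Eq. (2) the leading term of Eq. (24) tends to
$$\frac4\pi\int_0^\infty j_1^2(q)\,\frac{dq}q=\frac1\pi.\tag{25}$$

### $S_{yy}$ at zero frequency

Diffusion in a thin plane channel carries a logarithm, as Börgers, Greengard and Thomann showed [18]. For the closed cell we obtain the constant that accompanies it:
$$S_{yy}(0)=\frac{2\pi a^4}{15\left(\ln2a-\frac8{15}\right)}\left[1+O\!\left(\frac1{\ln^2a}\right)\right].\tag{26}$$

Take $f=y$, $D=(2/\pi)\ln a$, and the odd function $\chi(y)$ with $\chi'=(a^2-y^2)/(2D)$. Extend $\chi$ as a constant beyond each end. On a long wall, $K\chi$ is then an average over the strip distribution of $\Delta$.

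Expand $\chi(y+\Delta)$ to third order for $|\Delta|<u$. Use $|\chi''|\le a/D$ for $u<|\Delta|<2a$, and the bound on $\chi'$ beyond that. Odd terms cancel, leaving
$$K\chi-\chi=-\pi y+O\!\left(\frac a{\ln a}\ln\frac{4a}{1+u}\right).$$
On the same walls,
$$b=\pi y+O\!\left(\frac a{1+u}+\ln a\right).$$
On the end walls $E_X\ell=O(\ln a)$ and $E_X\ell^2=O(a)$, so $r=O(a^2/\ln a)$ there.

Divide the long walls into equal segments of length between 1 and 2, and count each end wall as one segment. By these estimates, the maxima of $|r|$ on the segments sum to $O(a^2/\ln a)$.

The error $\eta=\varphi-\chi$ is even in $x$ and odd in $y$. Let $\eta_i$ be its mean on the $i$th segment of a long wall, and let $\Sigma_j=\sum_i|\eta_{i+j}-\eta_i|^2$. Flights between the long walls give
$$\sum_j\Sigma_j/j^3\le Ca\,\mathcal E(\eta).$$
Join segments $k$ and $l$ by steps of length $j$ and at most $2j$ unit steps. Averaging over the $j$ possible offsets and applying the Schwarz inequality gives
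$$|\eta_k-\eta_l|^2\le C(a\Sigma_j/j^2+j\Sigma_1).$$
Divide by $j$ and sum over $j\le\sqrt a$. Taking $l$ to be the mirror image of $k$, we find $|\eta_k|^2\le Ca^2\mathcal E(\eta)/\ln a$.

Flights of length of order one bound the mean square deviation of $\eta$ from a nearby $\eta_k$ by $Ca\,\mathcal E(\eta)$. This holds on every segment, including the end walls. Therefore
$$\mathcal E(\eta)=(r,\eta)\le\frac{Ca}{\ln a}\left[\frac{a^2\mathcal E(\eta)}{\ln a}\right]^{1/2},$$
and so $\Phi-J=\mathcal E(\eta)=O(a^4/\ln^3a)$.

It remains to evaluate $J$. Since $\int\ell^2dM=O(\ln a)$, we have
$$G(y,y)=O(a^2\ln a),\qquad(b,\chi)=D\langle\chi'^2\rangle+O(a^3),\qquad\langle\chi'^2\rangle=\frac{2a^4}{15D^2}.$$
The overlap of $\chi'$ at lag $\xi_2=2a\delta$ is $\langle\chi'^2\rangle(1-5\delta^2+5\delta^3-\delta^5)$. Evaluating $Q(\chi,\chi)=G(\dot\chi,\dot\chi)$ as in Eq. (6), with the $\xi_2$ integral done first,
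$$\frac{Q(\chi,\chi)}{\langle\chi'^2\rangle}=\frac2\pi\int_0^2\left(1-\frac{\xi_1}2\right)\left(\ln\frac{4a}{\xi_1}-1-\frac{31}{30}\right)d\xi_1+O(1/a)=D_a+O(1/a),$$
where $D_a=(2/\pi)(\ln2a-8/15)$. Thus
$$J=\frac{2a^4}{15}\,\frac{2D-D_a}{D^2}+O(a^3).$$
Since $D-D_a$ is constant, Eq. (26) follows.

## Comparison to the heuristic model

**Square cell.** At $\lambda=\omega=0$ and $N=1$, Eq. (5) can be evaluated by hand. For a unit square, take $\mathrm{sgn}\,x$ on the $x$ walls and $x$ on the $y$ walls as the basis. With $\tau=\ln(1+\sqrt2)$, Eq. (6) gives
$$\pi G=\frac{15\tau+14-13\sqrt2}{180},\qquad\pi\mathbf b=\begin{pmatrix}\frac\pi{12}-\frac{1-\ln2}3\\[1mm]\frac{\pi+1}{24}-\frac{\ln2}6\end{pmatrix},\qquad\pi(\mathbf I-\mathbf K)=\begin{pmatrix}2\sqrt2&\tau-1\\\tau-1&\frac{8-5\sqrt2}6\end{pmatrix}.$$
The result scales as $L^3$. For the $2\times2$ cell it gives the lower bound $S_1(0)\approx0.434$ on $S_{xx}(0)$.

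At $\lambda=0$, with the $n=\pm1$ terms used in its fits, the model of [11] gives the average of $(8l^2/\pi^3)j_1(\pi/l)$ over a Gaussian in $l$ centered at 2.13. This is about 0.46. Two unfitted basis functions thus come close to the fitted value.

**Second peak.** A hand evaluation of the leading term of Eq. (24) gives roughly 1.4, 1.55 and 1.0 at $\omega=1.2$, $1.3$ and $1.4$. This places a maximum in the range reported in [11]. The shapes differ, however. As $a\to\infty$, the low frequency value of $S_{xx}$ in the model stays near 0.46, while Eq. (25) gives $1/\pi\approx0.32$.

**Diffusive regime.** The parameters of the model approach their specular values as $\lambda^{-2}$, so it has no relative correction of order $1/\lambda$. For 2D Lambert walls, Eq. (22) gives
$$S_{yy}(0)=\frac{\lambda L_y^4}{30}\left[1+\frac4{3\pi\lambda L_x}+o(1/\lambda)\right].$$
The model therefore misses the leading effect of the rough walls in this regime.

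**Long cells.** In the model, both the mean and the width of the image length along $y$ grow as $a^2$. At $\lambda=0$ its $S_{yy}(0)$ then grows as $a^2\langle l\rangle\propto a^4$. By Eq. (26), extrapolating it beyond the tested range $a\le6$ eventually overestimates the spectrum by a factor proportional to $\ln a$.

## Conclusion

Eqs. (5)–(7) give the trajectory correlation spectrum in a 2D or 3D rectangular cell without fitted parameters. They hold for every aspect ratio and collision rate, for Lambert walls and for any mixture of Lambert and specular reflection. Eq. (12) bounds the error of each truncation. Eq. (23) shows that one basis size achieves a prescribed relative accuracy at all frequencies and collision rates. Eqs. (19), (22), (24) and (26) give the limiting laws, including the shape of the second peak for long cells.

The basis size in Eq. (23) may depend on the cell and on $\alpha$, and we have proved a rate in $N$ only on bounded sets of $(\omega,\lambda)$. Like [11], we assume constant speed, so thermalizing collisions are not covered. Within this setting the results supply the correlation functions needed for spin relaxation and false EDM calculations in rough-walled cells.
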